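\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Tripods and Wedge Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why can any $n$ antennas in the plane, each with a beam of angle $\frac{\pi}{3}$, be aimed so that they form a connected network? Here a link between two antennas requires each to be in the beam of the other. Ackerman, Gelander, and Pinchasi proved that one can even make every antenna adjacent to a single path of length $2$, and do so in $O(n\log h)$ time, where $h$ is the size of the convex hull. We give a simpler proof of their theorem. The path comes from three antennas $p_0,p_1,p_2$ that maximize $|p_0+\omega p_1+\omega^2p_2|$, where $\omega=e^{2\pi i/3}$, and it is verified by comparing coordinates.
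\end{abstract}

\section{Antennas, Wedges, and Tripods}

Suppose that someone has scattered antennas over a field and left you to aim them. Each antenna sends and receives within a beam of angle $\alpha$ and unlimited range. You may turn the antennas but not move them, and two of them can talk only if each is in the beam of the other. Your job is to let a message travel from any antenna to any other, preferably in few hops.

If there are three antennas at the corners of an equilateral triangle, one of them must talk to both of the others, so you need $\alpha\ge\frac{\pi}{3}$. Carmi, Katz, Lotker, and Ros\'en~\cite{CKLR} proved that $\frac{\pi}{3}$ always suffices. Aichholzer et al.~\cite{AHH} obtained this independently, in the language of plane spanning trees. They start from a diameter of the point set and, through a case analysis, attach all the points to a path with up to five vertices. Ackerman, Gelander, and Pinchasi~\cite{AGP} found a simpler proof and a path with only three vertices. Points evenly spaced on a circle show that fewer will not do~\cite{AGP}.

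To state their result, call a closed convex region bounded by two rays with a common apex a \emph{wedge}. Assign to every point $p$ of a set $P$ a wedge $W_p$ with apex $p$. The \emph{wedge graph} has vertex set $P$, and distinct points $p,q$ are adjacent when $q\in W_p$ and $p\in W_q$.

\begin{theorem}[\cite{AGP}]\label{theorem:main}
Let $P$ be a set of $n\ge3$ points in the plane whose convex hull has $h$ vertices. In $O(n\log h)$ time one can assign wedges of angle $\frac{\pi}{3}$ to the points of $P$ so that the wedge graph contains a path of length $2$, and every vertex off the path is adjacent to a vertex on it. In particular, the graph is connected and has diameter at most $4$.
\end{theorem}

As in~\cite{AGP}, the graph may have further edges. Time is measured in the real RAM model. We do not need the general position assumption of~\cite{AGP}, and for $n\le2$ connectivity is trivial.

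The proof in~\cite{AGP} (we follow the arXiv version) has three parts. The first is the Ice-Cream Lemma, which fits a convex set into a wedge with two contact points equidistant from the apex. It is proved either by integrating over rotations or by compactness and a first-order estimate of an area. The second is a rotation argument that reduces finding the contact points to binary searches on the hull. The third is a geometric construction with two cases. In the proof below, a single maximization over the triples of $P$ gives both the three points and the algorithm, and the construction is checked by two inequalities.

Our tool says that $P$ has three extreme points that sit on the legs of a symmetric tripod (see Figure~\ref{fig:tripod}).

\begin{lemma}[Tripod Lemma]\label{lemma:tripod}
Let $P$ be as in Theorem~\ref{theorem:main}. In $O(n\log h)$ time one can find a point $O$, unit vectors $u_0,u_1,u_2$ at mutual angles $\frac{2\pi}{3}$, and points $p_0,p_1,p_2\in P$, not necessarily distinct, such that for $j=0,1,2$:
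\begin{enumerate}
\item[(i)] $p_j$ maximizes $\langle p,u_j\rangle$ over all $p\in P$;
\item[(ii)] $p_j=O+r_ju_j$ for some real number $r_j$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\draw[gray] (-3.118,-2.4)--(3.695,-2.4)--(0.289,3.5)--cycle;
\draw[thick] (0,0)--(0,-2.4) (0,0)--(1.732,1) (0,0)--(-1.299,0.75);
\foreach \x/\y in {0/-2.4,1.732/1,-1.299/0.75,0.2/2,1.9/-0.9,-1.6/-1,1/-1.9,-0.7/-0.9}
  \fill (\x,\y) circle (2.5pt);
\node[above] at (0,0.05) {$O$};
\node[below] at (0,-2.4) {$p_0$};
\node[right] at (1.732,1.1) {$p_1$};
\node[left] at (-1.299,0.85) {$p_2$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\filldraw[fill=black,fill opacity=0.08] (0,-2.4)--(1.848,0.8)--(0.289,3.5)--(-1.559,0.3)--cycle;
\filldraw[fill=black,fill opacity=0.18] (1.732,1)--(3.695,-2.4)--(-0.231,-2.4)--cycle;
\filldraw[fill=black,fill opacity=0.18] (-1.299,0.75)--(-3.118,-2.4)--(0.520,-2.4)--cycle;
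\draw[very thick] (1.732,1)--(0,-2.4)--(-1.299,0.75);
\foreach \x/\y in {0/-2.4,1.732/1,-1.299/0.75}
  \fill (\x,\y) circle (2.5pt);
\node[below] at (0,-2.4) {$Z$};
\node[right] at (1.732,1.1) {$X$};
\node[left] at (-1.299,0.85) {$Y$};
\node at (0.15,1.3) {\small $Z+W$};
\node at (1.9,-1.9) {\small $X-W$};
\node at (-1.5,-1.9) {\small $Y-W$};
\end{scope}
\end{tikzpicture}
\caption{A tripod (left), and the path and wedges that it yields (right).}
\label{fig:tripod}
\end{figure}

The geometry behind the lemma is classical. It is the version for point sets of the fact, going back at least to Fasbender~\cite{F}, that the normals at the contact points of a largest equilateral triangle circumscribed about a given triangle meet at its Fermat--Torricelli point. The plan of covering $P$ by wedges placed at three contact points of a circumscribed equilateral triangle is from~\cite{AGP}. So is the use of only two opposite directions, which appears in the journal version. What we add is the choice of the triangle and the short verification that it allows.

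We deduce the theorem in Section~\ref{sec:theorem} and prove the lemma in Section~\ref{sec:lemma}. A closing remark, which the proof does not need, lowers the running time to $O(n)$.

\section{Proof of Theorem~\ref{theorem:main} using Lemma~\ref{lemma:tripod}}\label{sec:theorem}

Take $O$ as the origin, and number the legs so that $r_0\ge r_1$ and $r_0\ge r_2$. Put $Z=p_0$, $X=p_1$, and $Y=p_2$. We use the coordinates
\[
s(p)=\langle p,u_1\rangle,\qquad t(p)=\langle p,u_2\rangle,
\]
and write $p\preceq q$ if $s(p)\le s(q)$ and $t(p)\le t(q)$. The quadrant $W=\{s\ge0,\ t\ge0\}$ is a wedge of angle $\pi-\frac{2\pi}{3}=\frac{\pi}{3}$. Every point $p\in P$ will be aimed either \emph{up}, with $W_p=p+W$, or \emph{down}, with $W_p=p-W$. If $p\preceq q$, with $p$ aimed up and $q$ aimed down, then $p$ and $q$ are adjacent, since both requirements say that $q-p\in W$.

By (i), $X$ maximizes $s$ and $Y$ maximizes $t$ over $P$. By (ii), and since $\langle u_j,u_k\rangle=-\frac12$ for $j\ne k$,
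\[
s(Z)=-\frac{r_0}{2}\le-\frac{r_2}{2}=s(Y),\qquad
t(Z)=-\frac{r_0}{2}\le-\frac{r_1}{2}=t(X).
\]
Hence $Z\preceq X$ and $Z\preceq Y$.

If $X\preceq Y$ or $Y\preceq X$, then the larger of the two maximizes both coordinates. Aim it down and all other points up. The wedge graph is a star, and any two of its edges form the required path.

Otherwise $X,Y,Z$ are distinct. Aim $Z$ up and $X,Y$ down, so that $XZY$ is a path. Every other point $p\in P$ satisfies one of the following conditions, and we use the first that applies.
\begin{itemize}
\item $Z\preceq p$. Aim $p$ down. It is adjacent to $Z$.
\item $s(p)<s(Z)$. Then $s(p)<s(Y)$, so $p\preceq Y$. Aim $p$ up. It is adjacent to $Y$.
\item $t(p)<t(Z)$. Then $t(p)<t(X)$, so $p\preceq X$. Aim $p$ up. It is adjacent to $X$.
\end{itemize}
Given the tripod, all of this takes $O(n)$ time. \qed

\section{Proof of the ``Tripod Lemma''}\label{sec:lemma}

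Identify the plane with $\mathbb{C}$ and let $\omega=e^{2\pi i/3}$. Choose $p_0,p_1,p_2\in P$, with repetitions allowed, to maximize the modulus of
\[
\sigma=p_0+\omega p_1+\omega^2p_2 .
\]
Rotate the plane so that $\sigma$ is real and nonnegative. Let $u_j=\omega^{-j}$, so that $\langle p,u_j\rangle=\Re(\omega^jp)$.

If (i) failed for some $j$, then replacing $p_j$ by a better point would increase the real part of $\sigma$, and hence its modulus. So (i) holds.

For (ii), let $O$ be the intersection of the lines $p_1+\mathbb{R}u_1$ and $p_2+\mathbb{R}u_2$. Since $1+\omega+\omega^2=0$,
\[
\sigma=(p_0-O)+\omega(p_1-O)+\omega^2(p_2-O).
\]
The last two terms are real by the choice of $O$, and $\sigma$ is real. Therefore $p_0-O$ is real too, which proves (ii).

To find the triple, compute the convex hull $Q$ of $P$ in $O(n\log h)$ time~\cite{KS}. The Minkowski sum $Q+\omega Q+\omega^2Q$ is the convex hull of all the candidates for $\sigma$, so we may take its vertex farthest from $0$. This polygon has at most $3h$ vertices. They can be listed in $O(h)$ time, each with its three summands, by merging the edges of the three polygons in order of direction~\cite[Section~13.3]{BCKO}. (A segment counts as a polygon with two edges.) \qed

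\paragraph{Remarks.}
The proof of Theorem~\ref{theorem:main} is now complete. We add that a local maximum serves as well as the global one, and that Megiddo's prune-and-search method~\cite{M} finds one in $O(n)$ time, with no convex hull.

For an angle $\theta$, let $z(\theta)$ maximize $\Re(e^{-i\theta}z)$ over $z\in P+\omega P+\omega^2P$. It is found by maximizing over the three sets separately. Write $e^{-i\theta}z(\theta)=g(\theta)+i\,d(\theta)$ with $g$ and $d$ real. If we ever meet $d(\theta)=0$ we stop: after rotating by $-\theta$ we have a triple that satisfies (i) and has a real $\sigma$, and (ii) follows as above. Otherwise, note that $g(\varphi)\ge\Re(e^{-i\varphi}z(\theta))$, and that at $\varphi=\theta$ the right-hand side has value $g(\theta)$ and derivative $d(\theta)$. Thus $g$ exceeds $g(\theta)$ just beyond $\theta$ on the side given by the sign of $d(\theta)$. Call this side \emph{uphill}.

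We maintain an interval $I$ with endpoints $a,b$ such that $g(a)\ge g(b)$ and $b$ is uphill of $a$. The maximum of the continuous function $g$ on $I$ is then attained only in the interior. As $g$ has period $\frac{2\pi}{3}$, we can start with $a=0$ and $b=\pm\frac{2\pi}{3}$. To \emph{cut} $I$ at an interior point $m$, replace $b$ by $m$ if $g(m)\le g(a)$. Otherwise let $m$ be the new $a$, and let the old endpoint uphill of $m$ be the new $b$.

We also maintain three lists, initially $P$, $\omega P$, and $\omega^2P$, each containing a maximizer of its set for every $\theta\in I$. In each round, pair up the points within each list. Since $I$ is shorter than $\pi$, the two points of a pair tie for at most one $\theta\in I$. Cut $I$ at the median of the ties in its interior, if there are any. Now at least half of the pairs have no tie in the interior of $I$, and from each of these we delete the worse point. With linear-time selection~\cite{BFPRT}, a round on $N>3$ points takes $O(N)$ time and deletes at least $\lceil (N-3)/4\rceil$ points. So after $O(n)$ time in total, each list holds one point. If $\sigma$ is their sum, then $g(\theta)=\Re(e^{-i\theta}\sigma)$ on $I$. The interior maximum is therefore at $\theta=\arg\sigma$, where $e^{-i\theta}\sigma$ is real, and these three points give the required triple.

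\end{document}
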